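\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
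\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\deq}{\stackrel{\textrm{def}}{=}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Local positivity and order of contact]{Local positivity and the order of contact of Newton--Okounkov bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper studies how closely a Newton--Okounkov body can approach a standard simplex without containing one. The answer gives a sharp form of the convex-geometric ampleness criteria of K\"uronya and Lozovanu, in every dimension and characteristic.

Let $D$ be a big $\RR$-divisor on a smooth complex projective surface. K\"uronya and Lozovanu \cite{KL1} proved that a point $x$ lies outside the augmented base locus $\Bp(D)$ exactly when a Newton--Okounkov body of $D$ centered at $x$ contains a small simplex at the origin. The ampleness criterion in their Theorem~A is the global form of this statement. The result was extended to all dimensions by K\"uronya--Lozovanu \cite{KL2,KL3} and Choi--Hyun--Park--Won \cite{CHPW}. Park and Shin \cite{PS} obtained the global criterion in arbitrary characteristic, and the local one when $D$ is nef or the characteristic is zero.

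All these criteria require an actual inclusion. On a surface nothing is lost by this, since the bodies are polygons. In higher dimensions a body can be curved and tangent to the faces of the simplex, and then its germ at the origin can be arbitrarily hard to tell from that of a simplex. We show that the order of this tangency is bounded in terms of the dimension alone, and we find the best bound.

Throughout, $X$ is a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field of any characteristic. A \emph{flag at $x$} is either an admissible flag on $X$ centered at $x$, or an infinitesimal flag, that is, a linear flag in the exceptional divisor $E$ of the blow-up $\pi$ of $x$. In the second case we apply the unimodular change of coordinates that turns the inverted simplex of \cite{KL1,KL3} into the standard one (see \S\ref{ss:NO}). Write $|a|=\sum|a_i|$ and $\Delta_t=\{a\in\RR^n_{\geq0}\mid |a|\leq t\}$. If $\Delta(D)$ is the Newton--Okounkov body of $D$ for the given flag, we set
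\[
\delta(t)\deq\max_{p\in\Delta_t}\ \min_{q\in\Delta(D)}|p-q|
\qquad\text{and}\qquad
\mu(t)\deq\vol_{\RR^n}\big(\Delta_t\setminus\Delta(D)\big)\ .
\]
The known criteria ask that $\delta(t)=0$ for some $t>0$. All estimates below refer to $t\to0^+$ or $s\to0^+$.

\begin{theoremA}[Local ampleness criterion]
Let $D$ be a big $\RR$-divisor on $X$, and fix a flag at $x\in X$. Then
\[
x\notin\Bp(D)\quad\Longleftrightarrow\quad \Delta_t\subseteq\Delta(D)\text{ for some }t>0
\quad\Longleftrightarrow\quad \liminf_{t\to0}\frac{\delta(t)}{t^{\,n-1}}=0\ .
\]
Moreover, if $x$ lies on a $d$-dimensional irreducible component of $\Bp(D)$ and $\theta>0$, then $\delta(t)\geq t^{d+\theta}$ for all small $t$.
\end{theoremA}

The exponents are optimal. For all $1\leq d\leq n-1$ we construct a big and nef $D$ such that $\Bp(D)$ is irreducible of dimension $d$, while $\delta(t)=O(t^d)$ for every infinitesimal flag at every point of $X$. In the global criterion the two kinds of flags turn out to behave differently.

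\begin{corollaryB}[Ampleness criteria]
For a big $\RR$-divisor $D$ on $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is ample.
\item[(ii)] At every $x\in X$ there is an infinitesimal flag with $\delta(t)=o(t^{n-1})$.
\item[(iii)] At every $x\in X$ there is an admissible flag with $\delta(t)=o(t)$.
\end{enumerate}
In every dimension, the statement becomes false if $o$ is replaced by $O$ in \textup{(ii)} or in \textup{(iii)}.
\end{corollaryB}

Condition (iii) only involves the tangent cone of $\Delta(D)$ at the origin, which is required to be the whole orthant.

If contact is measured by the missing volume $\mu$, the critical exponent is quadratic in $n$. For infinitesimal flags $\mu$ is determined by the volume function of the blow-up, so one obtains a numerical test for local ampleness.

\begin{theoremC}[Volume criterion]
Let $D$ be big, and fix a flag at $x$. If $x$ lies on a $d$-dimensional irreducible component of $\Bp(D)$ and $\theta>0$, then $\mu(t)\geq t^{d(n-d+1)+\theta}$ for all small $t$. In particular, for any real $N>\lfloor (n+1)^2/4\rfloor$,
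\[
x\notin\Bp(D)\quad\Longleftrightarrow\quad \vol(\pi^*D-tE)=\vol(D)-t^n+O(t^N)\ .
\]
In every dimension this equivalence fails for $N=\lfloor (n+1)^2/4\rfloor$.
\end{theoremC}

The higher-dimensional local criteria cited above rest on a theorem of Ein--Lazarsfeld--Musta\c{t}\u{a}--Nakamaye--Popa \cite[Theorem 5.7]{ELMNP2}: over $\mathbb C$, restricted volumes tend to zero along the components of $\Bp(D)$. That theorem gives no rate of convergence, and our main task is to find one with the right exponent.

\begin{theoremD}[Decay of restricted volumes]
Let $D$ be a big $\RR$-divisor, $A$ an ample divisor, and $Z$ an irreducible component of $\Bp(D)$. Then
\[
\vol_{X|Z}(D+sA)=O(s^{1-\theta})\qquad\text{for every }\theta>0\ .
\]
If $Z$ is a divisor, one can take $\theta=0$.
\end{theoremD}

No exponent larger than $1$ is possible. It follows that the moving Seshadri constant of $D+sA$ at a point of $\Bp(D)$ is $O(s^{1/(n-1)})$, which is again optimal.

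The proof of Theorem~D does not use \cite[Theorem 5.7]{ELMNP2} or multiplier ideals. We move to the class $D-\eta A$, which has $Z$ in its base locus, and count the sections whose vanishing along $Z$ is minimal up to a factor $1+\tau$. Orthogonality of Fujita approximations gives an upper bound that is quadratic in $\tau$, with a constant that does not degenerate as $\eta\to0$. Multiplying sections gives a lower bound that is linear in $\tau$ and in the restricted volume. Two tools are borrowed: differentiation of sections, as in \cite{EKL,ELMNP2}, and the derivation of orthogonality from Siu's inequality \cite{BDPP,BFJ,Cut2}. The divisorial case of Theorem~D reflects the $C^{1,1}$ regularity of the volume (see \cite{CaT}); we reprove it, and claim no novelty for it.

Two borderline questions are not settled here. We do not know whether $\theta=0$ is allowed in Theorem~D in higher codimension. If Theorem~A is restricted to admissible flags, the best exponent is $1$ for nef divisors (Proposition~\ref{prop:nef}), but for arbitrary big divisors we only show that it lies between $n-2$ and $n-1$ (Example~\ref{ex:admissible}).

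Section~1 fixes notation and collects the facts about derivatives of sections that we need. Theorem~D is proved in Section~2, and the criteria are deduced from it in Section~3. Section~4 contains the examples behind all the optimality statements.

\section{Notation and preliminary results}

\subsection{Sections and volumes}\label{ss:vol}
For an $\RR$-divisor $D$ we let $H^0(D)$ be the space of rational functions $f$ with $f=0$ or $\Div(f)+D\geq0$. Thus $H^0(D)H^0(D')\subseteq H^0(D+D')$. We refer to \cite{ELMNP1} for augmented base loci. If a subvariety $Z$ is not contained in $\Supp D$, then $H^0(D)\subseteq\sO_{X,Z}$. If in addition $Z\not\subseteq\Bp(D)$, then $H^0(mD)$ contains a unit of $\sO_{X,Z}$ for all $m\gg0$.

We use the following standard facts. They hold in all characteristics and are insensitive to extension of the ground field.
\begin{enumerate}
\item[(V1)] Let $V_\bullet$ be a graded linear series on a projective variety of dimension $e$, with $V_m$ birational for $m\gg0$. Then the limit $\vol(V_\bullet)=\lim e!\dim V_m/m^e$ exists. The moving part of a birational subspace of $V_m$, taken on a model where it is free, has self-intersection at most $m^e\vol(V_\bullet)$. If $mM_m$ is the moving part of $V_m$ itself, then $(M_m^e)\to\vol(V_\bullet)$. See \cite[Theorems 2.13 and 3.5]{LM}.
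\item[(V2)] The volume is a continuous function of the numerical class, and $\vol^{1/n}$ is concave on the big cone \cite[\S4]{LM}.
\item[(V3)] (Siu's inequality.) If $P,Q$ are nef $\QQ$-Cartier divisors on a projective variety of dimension $n$, then $\vol(P-Q)\geq(P^n)-n(P^{n-1}\cdot Q)$. See \cite[Theorem 2.2.15]{PAG} and \cite{Cut2}.
\end{enumerate}

For $Z\not\subseteq\Supp D$ of dimension $d$, the restricted volume is
\[
\vol_{X|Z}(D)\deq\limsup_{m\to\infty}\frac{d!\,\dim H^0(mD)|_Z}{m^d}\ .
\]
By (V1) this is a limit when $Z\not\subseteq\Bp(D)$.

\begin{remark}\label{rem:rep}
If $D'-D$ is ample and $Z$ lies in neither support, then multiplication by a unit in $H^0(m(D'-D))$ gives $\vol_{X|Z}(D)\leq\vol_{X|Z}(D')$. Hence the assertion of Theorem~D is unaffected by changing $A$, by choosing other representatives of the numerical classes, or by multiplying $D$ by a positive integer. We always choose representatives whose supports avoid the finitely many points and generic points under consideration, and we take $A$ effective and very ample.
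\end{remark}

\subsection{Newton--Okounkov bodies}\label{ss:NO}
Choose local coordinates $z_1,\dots,z_n$ at $x$ adapted to the flag. Order $\NN^n$ lexicographically if the flag is admissible, and first by degree and then lexicographically if it is infinitesimal. For $0\neq f\in\sO_{X,x}$ let $\nu(f)$ be the smallest exponent in the power series of $f$.

For an admissible flag, $\nu$ is the usual valuation. For an infinitesimal flag, the usual valuation is the image of $\nu$ under $a\mapsto(|a|,a_1,\dots,a_{n-1})$, and this map takes $\Delta_t$ to the inverted simplex of size $t$. If $D$ is big and $x\notin\Supp D$, then
\[
\Delta(D)=\overline{\{\nu(f)/m\mid m\geq1,\ 0\neq f\in H^0(mD)\}}\ .
\]
This convex body depends only on the numerical class of $D$, and varies continuously with it \cite[\S4]{LM}. If $K$ is a compact subset of its interior and $m\gg0$, then every lattice point of $mK$ is the value of an element of $H^0(mD)$ \cite[Theorem 1.6]{KK}.

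\begin{lemma}\label{lem:values}
The image of a subspace $V\subseteq\sO_{X,x}$ in $\sO_{X,x}/\fm_x^{k+1}$ has dimension at least the number of points of $\nu(V\setminus0)\cap\Delta_k$. Consequently the cokernel of
\[
H^0(mD)\longrightarrow\sO_{X,x}/\fm_x^{\lfloor tm\rfloor+1}
\]
has dimension at most $(\mu(t)+o(1))m^n$ as $m\to\infty$. For an infinitesimal flag both estimates are equalities, and
\begin{equation}\label{eq:mu}
n!\,\mu(t)=\vol(\pi^*D-tE)-\vol(D)+t^n\ .
\end{equation}
\end{lemma}

\begin{proof}
Pick $f_a\in V$ with $\nu(f_a)=a$ for each value $a\in\Delta_k$. The coefficients of the monomials $z^{a'}$ in the $f_a$, with $a,a'$ running over these values, form an invertible triangular matrix. This gives the first estimate. For an infinitesimal flag, $f\in\fm_x^{k+1}$ exactly when $|\nu(f)|>k$, so equality holds. The rest follows by counting lattice points.
\end{proof}

\subsection{Derivatives of sections}
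Local coordinates $z_1,\dots,z_n$ at a closed point $p$ determine Hasse derivatives $\partial^\alpha$ on the function field $K$ of $X$, with $\partial^\alpha z^a=\binom a\alpha z^{a-\alpha}$. The map $\phi(f)=\sum_\alpha(\partial^\alpha f)T^\alpha$ is a ring homomorphism $K\to K[[T_1,\dots,T_n]]$.

\begin{lemma}\label{lem:diff}
Let $S$ be a reduced divisor with $p\notin S$ and $\Supp A\subseteq S$. There are an integer $b\geq1$ and a unit $g\in\sO_{X,p}$ such that
\[
g^{|\alpha|}\,\partial^\alpha H^0(F)\subseteq H^0(F+b|\alpha|A)
\]
for every $\alpha$ and every $\RR$-divisor $F$ supported on $S$.
\end{lemma}

\begin{proof}
Let $U\subseteq X\setminus S$ be a neighborhood of $p$ on which $z$ is \'etale. The $\partial^\alpha$ preserve $\sO_{X,P}$ for every prime divisor $P$ meeting $U$. We claim that for each of the finitely many other prime divisors there is $b_P\in\NN$ with
\begin{equation}\label{eq:pole}
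\ord_P(\partial^\alpha f)\geq\ord_P(f)-b_P|\alpha|\qquad\text{for all $f\in K$ and all $\alpha$.}
\end{equation}
Granting this, take $b$ so large that $H^0(bA-\sum b_PP)$ contains a unit $g$ at $p$.

In characteristic zero \eqref{eq:pole} follows from the Leibniz rule. In general we use Eisenstein's argument. Let $\varpi$ be a uniformizer of $\sO_{X,P}$, and put $\Lambda_e=\sO_{X,P}[[T/\varpi^e]]$. An element $f\in\sO_{X,P}$ is separable over the field generated by $z$. Hence $Y=\phi(f)-f$ solves an equation $Y=Q(T,Y)$, where $Q\in K[T,Y]$ contains neither of the monomials $1$ and $Y$. For $e\gg0$ the polynomial $\varpi^{-e}Q(\varpi^{2e}T',\varpi^eY')$ has coefficients in $\sO_{X,P}$. Solving the equation recursively gives $\phi(f)\in\Lambda_{2e}$.

Since $\sO_{X,P}$ is a localization of a finitely generated algebra, $\phi(\sO_{X,P})\subseteq\Lambda_e$ for a single $e$. Then $\phi(\varpi)/\varpi$ is a unit of $\Lambda_{e+1}$. So $\phi(f)\in\varpi^{\ord_Pf}\Lambda_{e+1}$ for all $f\neq0$, which is \eqref{eq:pole}.
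\end{proof}

\begin{corollary}\label{cor:diff}
Let $Z\not\subseteq\Supp D\cup\Supp A$ be a subvariety of codimension $r\geq1$, and let $\fm$ be the maximal ideal of $\sO_{X,Z}$. There is an integer $b\geq1$ with the following properties.
\begin{enumerate}
\item[(i)] For all $m,k\geq1$, the image of $H^0(mD)$ in $\sO_{X,Z}/\fm^k$ has dimension at most $k^r\dim H^0(mD+bkA)|_Z$.
\item[(ii)] If $Z\subseteq\Bp(D)$, then $H^0(m(D-uA))\subseteq\fm^{\lceil um/b\rceil}$ for all $m\geq1$ and $u>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:diff} at a general point of $Z$, with coordinates in which $Z=\{z_1=\dots=z_r=0\}$. An element $f\in\sO_{X,Z}$ lies in $\fm^k$ if and only if $\partial^\alpha f|_Z=0$ for all $\alpha\in\NN^r\times\{0\}$ with $|\alpha|<k$. There are at most $k^r$ such $\alpha$, which gives (i).

If $f\in H^0(m(D-uA))$ has order $k<um/b$ along $Z$, then some $g^k\partial^\alpha f$ is a unit of $\sO_{X,Z}$ lying in $H^0(mD-(um-bk)A)$. This means that $Z\not\subseteq\Bp(D)$, and (ii) follows.
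\end{proof}

\section{Restricted volumes along the augmented base locus}

In this section $Z$ is a component of $\Bp(D)$, of dimension $d$ and codimension $r$. We write $(R,\fm)$ for the local ring $\sO_{X,Z}$ and $\ell$ for the length of $R$-modules, and put
\[
v(s)\deq\vol_{X|Z}(D+sA)/d!\ .
\]
The function $v$ is non-decreasing. If $Z\subseteq\Bp(D+s_0A)$ for some $s_0>0$, then $v(s)=0$ for $s<s_0$ and there is nothing to prove. So we assume that
\begin{equation}\label{eq:standing}
Z\not\subseteq\Bp(D+sA)\qquad\text{for all }s>0\ .
\end{equation}

\subsection{Base ideals at the generic point}
The set $\Bp(D)$ is the stable base locus of a $\QQ$-divisor $L$ with $D-L$ ample \cite[Proposition 1.5]{ELMNP1}. By Remark~\ref{rem:rep} we may therefore assume that
\[
D=L+2A+H\ ,
\]
where $L$ is integral, the base ideal $\fq$ of $|L|$ has zero set $\Bp(D)$, and $H$ is an effective ample $\RR$-divisor. We may also assume that no component of $\Bp(D)$ lies in the support of $L$, $A$ or $H$. We write $\fq$ also for the $\fm$-primary ideal $\fq R$, and fix an integer $c\geq1$ with $\fm^c\subseteq\fq$. Let $b$ be the constant of Corollary~\ref{cor:diff}.

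For $0<u\leq2$, let $\fb_m(u)\subseteq R$ be the ideal generated by $H^0(m(D-uA))$. These ideals decrease as $u$ increases, and
\begin{equation}\label{eq:sandwich}
\fq^m\subseteq\fb_m(u)\subseteq\fm^{\lceil um/b\rceil}\ .
\end{equation}
For any graded family of $\fm$-primary ideals in a regular local ring of dimension $r$, the colengths divided by $m^r$ converge \cite[Theorem 1.1]{Cut1}. We can thus define
\[
e(u)\deq\lim_{m\to\infty}\ell\big(R/\fb_m(u)\big)/m^r\ .
\]

\begin{lemma}\label{lem:ideals}
\textup{(i)} There is $\gamma>0$ such that $e(u)=(\gamma+o(1))u^r$ as $u\to0$.

\textup{(ii)} If $0<\eta<1$ is rational, then $\fb_m(2\eta)\supseteq\fq^{\eta m}\supseteq\fm^{c\eta m}$ for all large and divisible $m$.
\end{lemma}

\begin{proof}
(i) Let $0<u'<u$, and let $a\in(u'/u,1)$ be rational. We have
\[
m(D-u'A)=am(D-uA)+m\big((1-a)D+(au-u')A\big)\ .
\]
By \eqref{eq:standing}, the last summand has a section that is a unit of $R$ when $m\gg0$. So $\fb_m(u')\supseteq\fb_{am}(u)$ for large divisible $m$, and $e(u')\leq a^re(u)$. It follows that $e(u)/u^r$ is non-decreasing. By \eqref{eq:sandwich} it is at least $1/(b^rr!)$, so it has a positive limit at $0$.

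(ii) Argue in the same way with $m(D-2\eta A)=\eta mL+m((1-\eta)D+\eta H)$.
\end{proof}

\subsection{An upper bound from orthogonality}
Fix $0<\eta\leq1$. For $0\leq\tau\leq1$ consider the graded linear series
\[
V^\tau_m\deq H^0(m(D-\eta A))\cap\fb_m\big((1+\tau)\eta\big)\ .
\]
Then $V^0_\bullet$ is the complete series of $D-\eta A$, and $V^0_\bullet\supseteq V^\tau_\bullet\supseteq V^1_\bullet$. By \eqref{eq:sandwich},
\begin{equation}\label{eq:contains}
V^1_m\supseteq H^0(L)^m\cdot H^0\big(m((2-\eta)A+H)\big)\ .
\end{equation}
The last factor is very ample for $m\gg0$, so (V1) applies to all these series. Set
\[
\Phi_\eta(\tau)\deq\vol(V^0_\bullet)-\vol(V^\tau_\bullet)\ .
\]

\begin{proposition}\label{prop:upper}
\textup{(i)} For every rational $\tau\in(0,1)$ one has $\Phi_\eta(\tau)\leq\binom n2\tau^2\,\Phi_\eta(1)$.

\textup{(ii)} If $Z$ is a divisor, then $\vol(D)-\vol(D-\kappa Z)=O(\kappa^2)$ as $\kappa\to0^+$.
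\end{proposition}

The point of (i) is that the constant does not depend on $\eta$, so the estimate remains useful when both sides are very small.

Let $\rho\colon X'\to X$ be the normalized blow-up of the ideal sheaf $\fq$, with $\fq\sO_{X'}=\sO_{X'}(-G)$. Let $mM_m$ and $mN_m$ be the moving parts of $V^0_m$ and $V^1_m$, taken on a normal projective model over $X'$ on which both are free. We omit pull-backs from the notation.

\begin{lemma}\label{lem:orth}
For every Cartier divisor $F$ on $X'$ there is a constant $C$, independent of $m$ and $\eta$, such that
\begin{equation}\label{eq:morse}
\vol(M_m+tF)\geq(M_m^n)+nt\,(M_m^{n-1}\cdot F)-Ct^2\qquad\text{for rational }t\in(0,1]\ .
\end{equation}
Moreover, $(M_m^{n-1}\cdot G)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Write $F=F_1-F_2$ with $F_1,F_2$ ample on $X'$, and apply (V3) to $M_m+tF_1$ and $tF_2$. The nef divisors $M_m$ are bounded above by $D$, hence by a fixed ample divisor. So all intersection numbers in the expansion are uniformly bounded, which gives \eqref{eq:morse}.

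The effective divisor $\rho_*G$ is supported on divisorial components of $\Bp(D)$. Corollary~\ref{cor:diff}(ii), applied to each of them, shows that $\vol(D-\eta A+t\rho_*G)$ is constant for $t$ in some interval $[-t_0,0]$. By (V2) it cannot increase afterwards. Pushing sections forward, we obtain
\[
\vol(M_m+tG)\leq\vol(D-\eta A+t\rho_*G)\leq\vol(D-\eta A)\qquad\text{for }t>0\ .
\]
Since $(M_m^n)\to\vol(D-\eta A)$, inequality \eqref{eq:morse} gives $\limsup_m n(M_m^{n-1}\cdot G)\leq Ct$. Now let $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(i) By \eqref{eq:contains}, the base ideal of $V^1_m$, as a subseries of $|\lfloor m(D-\eta A)\rfloor|$, contains $\fq^m$ for $m\gg0$. Hence $0\leq M_m-N_m\leq G$. Put
\[
a_k=(M_m^n)-(M_m^{n-k}\cdot N_m^k)\ .
\]
As $M_m$ and $N_m$ are nef, we have $0=a_0\leq a_1\leq\dots\leq a_n$ and $a_1\leq(M_m^{n-1}\cdot G)$.

Write $\tau=p/q$. Multiplication of sections gives $\fb_m(\eta)^{q-p}\fb_m(2\eta)^p\subseteq\fb_{qm}((1+\tau)\eta)$, and so $(V^0_m)^{q-p}(V^1_m)^p\subseteq V^\tau_{qm}$. By (V1),
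\begin{align*}
\vol(V^\tau_\bullet)\ \geq\ \big(((1-\tau)M_m+\tau N_m)^n\big)
&=(M_m^n)-\sum_{k=1}^n\binom nk\tau^k(1-\tau)^{n-k}a_k\\
&\geq(M_m^n)-a_1-\binom n2\tau^2a_n\ .
\end{align*}
Here we used that the binomial weights with $k\geq2$ add up to at most $\binom n2\tau^2$. As $m\to\infty$, we have $(M_m^n)\to\vol(V^0_\bullet)$ and $a_n\to\Phi_\eta(1)$ by (V1), while $a_1\to0$ by Lemma~\ref{lem:orth}.

(ii) Apply \eqref{eq:morse} to $F=-\rho^*Z$. Since $\rho^*Z\leq G$, letting $m\to\infty$ yields
\[
\vol(D-\eta A-\kappa Z)\geq\vol(D-\eta A)-C\kappa^2\ .
\]
The constant does not depend on $\eta$, so we may let $\eta\to0$.
\end{proof}

\subsection{A lower bound from multiplication of sections}
The next lemma produces many sections that are independent modulo a given ideal.

\begin{lemma}\label{lem:lower}
Let $\eta\geq0$ and $s>0$ satisfy $2\eta+s\leq2$. For all large even $l$ and every ideal $J\subseteq R$ containing $\fq^{l/2}$, the image of $H^0(4l(D-\eta A))$ in $R/J$ has dimension at least
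\[
\Big(\ell(R/J)-\ell\big(R/\fb_{2l}(2\eta+s)\big)\Big)\cdot\dim H^0(l(D+sA))|_Z\ .
\]
\end{lemma}

\begin{proof}
Given ideals $I\supseteq I'$ of $R$, say that a subspace $W\subseteq R$ \emph{fills} $I/I'$ if there is a chain of ideals $I=I_0\supseteq\dots\supseteq I_N=I'$ with $\fm I_j\subseteq I_{j+1}$ and $I_j=Rw_j+I_{j+1}$ for some $w_j\in W$.

We first show that $W\deq H^0(l(D+sA))$ fills $R/\fq^{l/2}$. Since $R$ is a localization of $\bigcup_kH^0(kA)$, some $H^0(l_0A)$ fills $R/\fq$. The module $\fq^i/\fq^{i+1}$ is killed by $\fq$ and generated by elements of $H^0(iL)$. Adding these generators one at a time, we see that $H^0(iL+l_0A)$ fills it. For $i\leq l/2$ write
\[
l(D+sA)=(iL+l_0A)+(l-i)\big(D+\tfrac s2A\big)+\Big(i(D-L)+\big(\tfrac{(l+i)s}2-l_0\big)A\Big)\ .
\]
When $l\gg0$, the third summand is effective, and by \eqref{eq:standing} the second has a section that is a unit of $R$. So $W$ fills each $\fq^i/\fq^{i+1}$ with $i\leq l/2$, as required.

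Next put $W'=H^0(2l(D-(2\eta+s)A))$ and $\fa=\fb_{2l}(2\eta+s)=RW'$. Adding generators of $\fa$ one at a time shows that $W'W$ fills $\fa/\fa\fq^{l/2}$. Add $J$ to every ideal of the chain, and discard repetitions. The result is a composition series of $(\fa+J)/J$ whose factors are generated by elements $w_j\in W'W$. Its length is at least $\ell(R/J)-\ell(R/\fa)$.

Finally, let $h_1,h_2,\dots\in W$ restrict to a basis of $W|_Z$. Each factor of the series is isomorphic to the function field of $Z$, so the products $w_jh_i$ are linearly independent modulo $J$. They lie in $W'WW\subseteq H^0(4l(D-\eta A))$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Let $\tau\in(0,1)$ and $\eta\in(0,1/8]$ be rational. By Lemma~\ref{lem:ideals}(ii), $V^1_m$ contains $V^0_m\cap\fm^{c\eta m}$ for large divisible $m$. As $V^0_m\subseteq H^0(mD)$, Corollary~\ref{cor:diff}(i) gives
\begin{equation}\label{eq:up}
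\Phi_\eta(1)/n!\ \leq\ (c\eta)^r\,v(bc\eta)\ .
\end{equation}
Now apply Lemma~\ref{lem:lower} with $s=\tau\eta$ and $J=\fb_{4l}((1+\tau)\eta)$. This is allowed, because $J\supseteq\fq^{4\eta l}\supseteq\fq^{l/2}$ for large divisible $l$. Dividing by $(4l)^n$ and passing to the limit, we get
\[
\Phi_\eta(\tau)/n!\ \geq\ 4^{-d}\Big(e\big((1+\tau)\eta\big)-2^{-r}e\big((2+\tau)\eta\big)\Big)\,v(\tau\eta)\ .
\]
For fixed $\tau$ and $\eta\to0$, Lemma~\ref{lem:ideals}(i) shows that the bracket is asymptotic to
\[
\gamma\big((1+\tau)^r-(1+\tau/2)^r\big)\eta^r\ \geq\ \gamma\tau\eta^r/2\ .
\]
Hence, for $\eta$ small in terms of $\tau$,
\begin{equation}\label{eq:low}
\Phi_\eta(\tau)/n!\ \geq\ 4^{-d-1}\gamma\tau\eta^r\,v(\tau\eta)\ .
\end{equation}
Combining \eqref{eq:up} and \eqref{eq:low} with Proposition~\ref{prop:upper}(i), we obtain
\[
v(\tau\eta)\leq C_1\tau\,v(bc\eta)\ ,\qquad\text{where }C_1=4^{d+1}\tbinom n2c^r/\gamma\ .
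\]
The constant $C_1$ does not depend on $\tau$.

Given $\theta\in(0,1)$, we can thus choose $\tau$ so small that $\lambda=\tau/(bc)$ satisfies $C_1\tau\leq\lambda^{1-\theta}$. Then $v(\lambda s)\leq\lambda^{1-\theta}v(s)$ for all small rational $s$. Iterating this inequality and using that $v$ is monotone, we conclude that $v(s)=O(s^{1-\theta})$.

Suppose now that $r=1$, and let $s\leq1/(8c)$ be rational. Lemma~\ref{lem:ideals}(ii) gives $e(s)\leq cs/2$. Lemma~\ref{lem:lower}, with $\eta=0$ and $J=\fm^{4csl}$, yields
\[
\frac{\vol(D)-\vol(D-csZ)}{n!}\ \geq\ 4^{-d}\big(cs-\tfrac12e(s)\big)v(s)\ \geq\ 4^{-d}\,\frac{cs}2\,v(s)\ .
\]
The left-hand side is $O(s^2)$ by Proposition~\ref{prop:upper}(ii), so $v(s)=O(s)$.
\end{proof}

\begin{remark}\label{rem:isolated}
The proof allows $d=0$, and so recovers the fact that $\Bp(D)$ has no isolated points. Indeed, if $x$ were one, let $s_0$ be the largest $s$ with $x\in\Bp(D+sA)$. Then $\{x\}$ is a component of $\Bp(D+s_0A)$, while $\vol_{X|\{x\}}(D+sA)=1$ for $s>s_0$. This contradicts Theorem~D.
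\end{remark}

\section{Order of contact and local positivity}

We fix a flag at $x$, and representatives with $x\notin\Supp D\cup\Supp A$. By Remark~\ref{rem:isolated}, every component of $\Bp(D)$ has dimension between $1$ and $n-1$.

\subsection{Distance to the simplex}
Differentiation moves points of $\Delta(D)$ lying near the coordinate axes onto the axes, at a cost that is linear in the distance. In this subsection and the next, $b$ is the constant of Lemma~\ref{lem:diff} for the coordinates of \S\ref{ss:NO}. We write $e_1,\dots,e_n$ for the standard basis of $\RR^n$, and $e_0=0$.

\begin{proposition}\label{prop:jets}
Suppose that $\delta(t)<\sigma\leq t/2$.
\begin{enumerate}
\item[(i)] For some $m$ there are $h_0,\dots,h_n\in H^0(m(D+b\sigma A))$ such that $\nu(h_0)=0$, and $\nu(h_j)=k_je_j$ with $k_j\geq tm/2$ for $1\leq j\leq n$.
\item[(ii)] For every $d$-dimensional subvariety $Z\ni x$ one has $\vol_{X|Z}(D+2b\sigma A)\geq(t/2)^d$.
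\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $m$ and $f_0,\dots,f_n\in H^0(mD)$ with $|\nu(f_j)/m-te_j|<\sigma$. Let $\beta_0=\nu(f_0)$, and for $j\geq1$ let $\beta_j$ be $\nu(f_j)$ with its $j$-th coordinate replaced by $0$. Then $|\beta_j|<\sigma m$, so $h_j=g^{|\beta_j|}\partial^{\beta_j}f_j$ lies in $H^0(m(D+b\sigma A))$. The order on $\NN^n$ is compatible with addition, and $\binom{\nu(f_j)}{\beta_j}=1$. Therefore $\nu(h_j)=\nu(f_j)-\beta_j$ in any characteristic, and this vector has the stated form.

(ii) Choose $l_0$ such that every $a'\in\NN^n$ with $a'_j<k_j$ for all $j$ is the value of some $w_{a'}\in H^0(l_0A)$. Let $N\gg0$ and $k=\lfloor Ntm/2\rfloor$. Given $a\in\NN^n$ with $|a|\leq k$, write $a_j=q_jk_j+a'_j$ with $0\leq a'_j<k_j$. Then $\sum q_j\leq N$, and
\[
w_{a'}\,h_0^{N-\sum q_j}\prod_{j=1}^n h_j^{q_j}\ \in\ H^0\big(Nm(D+2b\sigma A)\big)
\]
has value $a$. By Lemma~\ref{lem:values}, this space surjects onto $\sO_{X,x}/\fm_x^{k+1}$. Hence its restriction to $Z$ surjects onto $\sO_{Z,x}/\fm_x^{k+1}\sO_{Z,x}$, which has dimension at least $k^d/d!$.
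\end{proof}

\begin{proof}[Proof of Theorem~A]
If $x\notin\Bp(D)$, then $D$ is numerically the sum of an ample $\QQ$-divisor $A'$ and an effective divisor missing $x$. So $\Delta(D)$ contains $\Delta(A')$, which contains some $\Delta_t$. Then $\delta$ vanishes near $0$.

Suppose now that $x$ lies on a $d$-dimensional component $Z$ of $\Bp(D)$. Let $\theta'\in(0,1)$, or $\theta'=0$ if $d=n-1$. If $t$ is small and $\delta(t)<\sigma\leq t/2$, then Proposition~\ref{prop:jets}(ii) and Theorem~D give $(t/2)^d\leq C\sigma^{1-\theta'}$, with $C$ independent of $t$ and $\sigma$. Thus there is $c'>0$ such that
\[
\delta(t)\geq\min\big\{t/2,\ c'\,t^{d/(1-\theta')}\big\}\qquad\text{for small }t\ .
\]
This proves the last assertion of the theorem. It also shows that $\liminf\delta(t)/t^{n-1}>0$: take $\theta'=0$ if $d=n-1$, and $\theta'$ small if $d\leq n-2$.
\end{proof}

For $x\notin\Bp(D')$, the moving Seshadri constant $\epsilon(\|D'\|;x)$ is the limit superior of $k_m/m$, where $k_m$ is the largest order of jets at $x$ separated by $H^0(mD')$. For $x\in\Bp(D')$ it is zero. See \cite[\S6]{ELMNP2} and \cite{PS}.

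\begin{corollary}\label{cor:seshadri}
If $D$ is big and $x\in\Bp(D)$, then $\epsilon(\|D+sA\|;x)=O(s^{1/(n-1)})$.
\end{corollary}

\begin{proof}
Let $Z\ni x$ be a component of $\Bp(D)$, of dimension $d$. Restricting jets to $Z$ as above gives $\epsilon(\|D+sA\|;x)^d\leq\vol_{X|Z}(D+sA)$. Now apply Theorem~D.
\end{proof}

\subsection{Nef divisors and admissible flags}
An admissible flag singles out a divisor on every positive-dimensional subvariety through $x$. For nef classes this rules out tangency altogether.

\begin{proposition}\label{prop:nef}
Let $D$ be big and nef, and let $x\in\Bp(D)$. For every admissible flag $Y_\bullet$ at $x$ one has $\liminf\delta(t)/t>0$.
\end{proposition}

\begin{proof}
Let $Z\ni x$ be a component of $\Bp(D)$, of dimension $d$. As $D+sA$ is ample, $\vol_{X|Z}(D+sA)=((D+sA)^d\cdot Z)$. So $(D^d\cdot Z)=0$ by Theorem~D. Choose a subvariety $V\ni x$ of minimal dimension $p\geq1$ with $(D^p\cdot V)=0$. Let $j$ be the index with $V\subseteq Y_{j-1}$ and $V\not\subseteq Y_j$, and let $V'\ni x$ be a component of $V\cap Y_j$. Then $\dim V'=p-1$, and $(D^{p-1}\cdot V')>0$ by minimality.

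Suppose that $\delta(t)<\sigma\leq t/2$, and take $h_j$ as in Proposition~\ref{prop:jets}(i). Near $x$, the restriction of $h_j$ to $Y_{j-1}$ is $z_j^{k_j}$ times a unit. So the effective divisor $D+b\sigma A+\frac1m\Div(h_j)$ does not contain $V$, and it cuts out on $V$ a cycle that is at least $\frac t2V'$. Intersecting with $D^{p-1}$ gives
\[
b\sigma\,(D^{p-1}\cdot A\cdot V)\ \geq\ \tfrac t2\,(D^{p-1}\cdot V')\ .
\]
Hence $\sigma/t$ is bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of Corollary~B]
Since $D$ is ample if and only if $\Bp(D)=\varnothing$, Theorem~A shows that (i) and (ii) are equivalent and imply (iii).

Assume (iii). For each $x$ and all small $\sigma>0$, the section $h_0$ of Proposition~\ref{prop:jets}(i) gives an effective divisor in the class of $D+b\sigma A$ that misses $x$. Hence $D$ is nef, and $\Bp(D)=\varnothing$ by Proposition~\ref{prop:nef}.

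For any big and nef $D$ we have $0\in\Delta(D)$ by continuity, so $\delta(t)\leq t$. Thus $O(t)$ does not suffice in (iii). For (ii), see Example~\ref{ex:main} with $d=n-1$.
\end{proof}

\subsection{The missing volume}
Here we compare jets at $x$ with jets along a component of $\Bp(D)$.

\begin{proof}[Proof of Theorem~C]
Let $Z\ni x$ be a component of $\Bp(D)$, of dimension $d$ and codimension $r$. Let $0<\kappa\leq t/2$, and put $a=\lfloor tm\rfloor$ and $k=\lfloor\kappa m\rfloor$. Let $I$ be the ideal sheaf of functions vanishing to order at least $k$ at the generic point of $Z$.

The dimension of $\sO_{X,p}/(I+\fm_p^{a+1})$ is upper semicontinuous in $p$, being the fiber dimension of a coherent sheaf of principal parts. At a general point of $Z$ it is the number of $(\alpha,\beta)\in\NN^r\times\NN^d$ with $|\alpha|<k$ and $|\alpha|+|\beta|\leq a$. Therefore
\[
\dim\sO_{X,x}/(I+\fm_x^{a+1})\ \geq\ \frac{k^r(a-k)^d}{r!\,d!}\ .
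\]
By Lemma~\ref{lem:values}, the image of $H^0(mD)$ in this quotient has codimension at most $(\mu(t)+o(1))m^n$. Its dimension is bounded above by Corollary~\ref{cor:diff}(i). With $b$ as in that corollary, letting $m\to\infty$ gives
\[
\mu(t)\ \geq\ \frac{\kappa^r}{d!}\Big(\frac{(t/2)^d}{r!}-\vol_{X|Z}(D+b\kappa A)\Big)\ .
\]
Take $\kappa=t^{d+\theta/(2r)}$. By Theorem~D the restricted volume is $o(t^d)$. Hence $\mu(t)\geq t^{d(r+1)+\theta}$ for small $t$, which is the first assertion.

The maximum of $d(n-d+1)$ over $1\leq d\leq n-1$ is $\lfloor(n+1)^2/4\rfloor$, attained at $d=\lfloor(n+1)/2\rfloor$. If $x\notin\Bp(D)$, then $\mu$ vanishes near $0$. So the equivalence follows from \eqref{eq:mu}. It fails at the critical exponent by Example~\ref{ex:main}.
\end{proof}

\section{Examples}

\subsection{Optimality of the exponents}
We need a nef class that is not big, but whose small ample perturbations have Seshadri constants as large as their volumes allow. Units of totally real fields provide such classes. Their action on Seshadri constants of abelian surfaces is used in \cite{BS}.

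\begin{lemma}\label{lem:abelian}
For every $d\geq1$ there are an abelian variety $Z$ of dimension $d$, a nef $\RR$-divisor $N$ that is not big, a very ample divisor $L$, and $c>0$, such that $\epsilon(N+uL;x)>c\,u^{1/d}$ for all $u>0$ and all $x\in Z$.
\end{lemma}

\begin{proof}
Let $Z=C^d$ for an elliptic curve $C$. An integral linear form $\lambda$ on $\RR^d$ defines a morphism $Z\to C$. By the theorem of the cube, $\lambda^2\mapsto\lambda^*[0]$ extends to a $\mathrm{GL}_d(\ZZ)$-equivariant linear map from quadratic forms on $\RR^d$ to $N^1(Z)_\RR$. It sends positive definite forms to ample classes, and the class of a form $Q$ has self-intersection $d!\det Q$.

Identify $\ZZ^d$ with the ring of integers of a totally real field of degree $d$. The real embeddings $\sigma_1,\dots,\sigma_d$ become linear forms on $\RR^d$. Let $N$ correspond to $\sum_{i<d}\sigma_i^2$, and let $L$ correspond to the integral form $3\sum_i\sigma_i^2$.

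A unit $w$ acts as an automorphism of $Z$, and transforms $\sum a_i\sigma_i^2$ into $\sum\sigma_i(w)^2a_i\sigma_i^2$. By Dirichlet's unit theorem there is $c_0>0$ with the following property: for any positive $a_1,\dots,a_d$, some unit makes all the coefficients at least $c_0(a_1\cdots a_d)^{1/d}$. For $N+uL$ the product of the coefficients is at least $3u$. So the transformed class is $\frac{c_0}3(3u)^{1/d}L$ plus a nef class. Seshadri constants on $Z$ do not depend on the point, and $\epsilon(L;x)\geq1$. Hence we can take $c=c_0/3$.
\end{proof}

\begin{example}\label{ex:main}
Let $1\leq d\leq n-1$ and $r=n-d$. With $Z,N,L$ as above, consider
\[
p\colon X=\PP\big(\sO_Z\oplus\sO_Z(L)^{\oplus r}\big)\longrightarrow Z\ ,\qquad D=\xi+p^*N\ ,
\]
where $\xi$ is the tautological class. Embed $Z$ as the section given by the quotient $\sO_Z$. Then $D$ is nef and big. The class $A=\xi+p^*L$ is ample, the system $|\xi-p^*L|$ has base locus $Z$, and $D|_Z=N$ is not big. Hence $\Bp(D)=Z$. We claim that for every infinitesimal flag at every point,
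\begin{equation}\label{eq:sharp}
\delta(t)=O(t^d)\qquad\text{and}\qquad\mu(t)=O\big(t^{d(n-d+1)}\big)\ .
\end{equation}

Off $Z$ both functions vanish near $0$. For $d=1$ the claim follows from $\delta(t)\leq t$ and $\mu(t)\leq t^n$. So let $x\in Z$ and $d\geq2$. Choose representatives missing $x$, with $L$ effective. In fiber coordinates $y_1,\dots,y_r$ vanishing on $Z$,
\[
H^0(mD)=\bigoplus_{|\alpha|\leq m}y^\alpha\,H^0\big(Z,mN+|\alpha|L\big)\ .
\]
Put $u=(t/c)^d$, so that $u<t<1$ for small $t$. For large divisible $m$, the space $H^0(Z,m(N+uL))$ separates $\lfloor tm\rfloor$-jets at $x$, by Lemma~\ref{lem:abelian}. Setting $k=\lceil um\rceil$, we find that
\begin{equation}\label{eq:alljets}
\text{every element of $(y_1,\dots,y_r)^k$ has the same $\lfloor tm\rfloor$-jet at $x$ as a section of $mD$.}
\end{equation}
By Lemma~\ref{lem:values} this gives $\mu(t)\leq u^rt^d$. It also shows that $k\nu(y_1)+a$ is the value of a section whenever $k+|a|\leq tm$. Thus $u\,\nu(y_1)+\Delta_{t-u}\subseteq\Delta(D)$. As $|\nu(y_1)|=1$, we get $\delta(t)\leq2u$, and \eqref{eq:sharp} is proved.

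The same description of sections gives $\epsilon(D+sA;x)\geq c\,s^{1/d}$ for $x\in Z$ and small $s$. Also $\vol_{X|Z}(D+sA)=((N+sL)^d)$ has order exactly $s$. So the exponents in Corollary~\ref{cor:seshadri} and Theorem~D cannot be increased.
\end{example}

\subsection{Admissible flags without nefness}
The last example shows that Proposition~\ref{prop:nef} fails for big divisors in every dimension $n\geq4$.

\begin{example}\label{ex:admissible}
Let $n\geq4$, and take $(X,D,Z)$ from Example~\ref{ex:main} with $\dim X=n-1$ and $d=n-2$. Choose coordinates $z_1,\dots,z_{n-1}$ at $x\in Z$ with $Z=\{z_1=0\}$. Let $\pi\colon X'\to X$ be the blow-up of $x$, and let $Z'$ be the strict transform of $Z$. On the $n$-fold $X''=\PP(\sO_{X'}\oplus\sO_{X'}(-E))$, let $D''$ be the tautological class plus the pull-back of $D$.

The class $D''$ is big. Its restriction to the preimage $Z''$ of $Z'$ is not big, since $(\pi^*D-\lambda E)|_{Z'}$ is not big for any $\lambda\geq0$. Hence $Z''\subseteq\Bp(D'')$.

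In a fiber coordinate $w$, the sections of $mD''$ are the sums $\sum_{j=0}^mf_j\,(w/z_{n-1})^j$ with $f_j\in H^0(mD)\cap\fm_x^j$. The coordinates
\[
\zeta=\big(z_{n-1},\ z_1/z_{n-1},\ \dots,\ z_{n-2}/z_{n-1},\ w-1\big)
\]
define an admissible flag at a point of $Z''$. Keep $u$ and $k$ as before, and let $a\in\NN^n$ satisfy $k+|a|\leq tm$. The function $z_1^k\,\zeta^a\,w^{a_2+\dots+a_{n-1}}$ has value $a+k(e_1+e_2)$. Expand it in powers of $w/z_{n-1}$. Each nonzero coefficient $f_j$ is a constant times a monomial in $z$, divisible by $z_1^k$ and of degree $k+a_1+j\leq tm$.

By \eqref{eq:alljets} we can replace these coefficients by sections of $mD$ with the same $\lfloor tm\rfloor$-jets. The error has order greater than $k+a_1$ in $\zeta_1$, so the value does not change. Therefore $u(e_1+e_2)+\Delta_{t-u}\subseteq\Delta(D'')$, and $\delta(t)\leq3u=O(t^{n-2})$ at a point of $\Bp(D'')$.
\end{example}

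\end{document}
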